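\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\cpt}{cap}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Thin obstacles on a prescribed hyper-surface]{Highly Oscillating Thin Obstacles on a Prescribed Hyper-Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the thin obstacle problem on the intersection of a hyper-surface $\Gamma\subset\R^n$ with a periodic array of holes of critical size. Lee, Str\"omqvist and Yoo showed that for almost every hyper-plane the limit is governed by an averaged capacity. We find exactly which hyper-planes have this property: the normal $\nu$ must satisfy $|m|^{n-1}\dist(m,\R\nu)\to\infty$ as $m\to\infty$ in $\Z^n$. The exceptional normals form a set of Hausdorff dimension one. For $n\ge4$, pieces of exceptional hyper-planes are the only obstruction among piecewise analytic hyper-surfaces, and every $C^2$ hyper-surface whose flat points have zero capacity homogenizes. For $n=3$ the analytic classification holds apart from cylinders whose axes lie in a set of dimension $1/2$, for which it can fail. Spheres and circular cones homogenize in every dimension $n\ge3$.
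\end{abstract}
\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
Let $n\ge3$, let $\Omega\subset\R^n$ be bounded and open, and let $T\subset B_1$ be the closure of a nonempty open set $T^\circ$ with Lipschitz boundary. Let $\Gamma$ be a Lipschitz hyper-surface, closed in a neighbourhood of $\overline\Omega$, with surface measure $\sigma$ and unit normal $\nu$. For $\e>0$ and $k\in\Z^n$ put
\[
\delta=\e^{\frac1{n-1}},\qquad a=\e\delta=\e^{\frac n{n-1}},\qquad
\gamma_k=\Gamma\cap(\e k+aT),\qquad \Gamma_\e=\bigcup_k\gamma_k .
\]
Given $f\in L^2(\Omega)$ and $\psi\in H^1(\Omega)\cap L^\infty(\Omega)$ with $\psi^+\in H^1_0(\Omega)$, let $u_\e$ minimize
\[
J(v)=\int_\Omega\tfrac12|\nabla v|^2-fv\,dx
\quad\text{over}\quad
\{v\in H^1_0(\Omega):v\ge0,\ v\ge\psi\text{ on }\Gamma_\e\}.
\]
Conditions on subsets of $\Gamma$ are imposed $\sigma$-a.e.\ on the trace. We ask for the limit of $u_\e$ when $\Gamma$ is a given surface.

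\subsection{Related Works}
The problem was introduced by Lee, Str\"omqvist and Yoo \cite{LSY}, who used the method of Cioranescu and Murat \cite{CM} to find the limit for hyper-planes with almost every normal. They also treated curved surfaces for $n\ge5$ under a hypothesis on discrepancies, and left spheres and cones as a problem. Karakhanyan and Str\"omqvist extended the result on hyper-planes to the $p$-Laplacian \cite{KS1}. In \cite{KS2} they treated uniformly convex $C^2$ surfaces for $p<1+n/4$, which for the Laplacian again means $n\ge5$.

For curved surfaces we use Ratner's theorem on the space of affine lattices, following the idea of Elkies and McMullen \cite{EM}. See Smith \cite{Sm} for related work on lattice points near parabolas. When $n=3$ we also use Huang's count of rational points near curves \cite{H}, which builds on work of Huxley and of Vaughan and Velani.

\subsection{Main Theorem}
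Write $\cpt$ for the Newtonian capacity, normalized by the Dirichlet integral.

\begin{definition}
Let $\Pi(\nu,s)=\{y:y\cdot\nu=s\}$. As in \cite{LSY}, the \emph{averaged capacity} is $\cpt_\nu(T)=\int_\R\cpt(T\cap\Pi(\nu,s))\,ds$. We say that $\Gamma$ \emph{homogenizes} if, for all $f$ and $\psi$, $u_\e$ converges weakly in $H^1_0(\Omega)$ as $\e\to0$ to the minimizer $u$ of
\[
J_c(v)=J(v)+\frac12\int_{\Gamma\cap\Omega}c\,((\psi-v)^+)^2d\sigma,\qquad 0\le v\in H_0^1(\Omega),
\]
where $c(x)=\cpt_{\nu(x)}(T)$.
\end{definition}

The exceptional directions are
\begin{align*}
\cR&=\Big\{\nu\in S^{n-1}:\liminf_{m\in\Z^n,\,|m|\to\infty}|m|^{n-1}\dist(m,\R\nu)<\infty\Big\},\\
\cE&=\Big\{e\in S^2:\inf_{m\in\Z^3\setminus\{0\}}|m|^\beta\dist(m,\R e)=0\text{ for every }\beta<5\Big\}.
\end{align*}
By Jarn\'ik's theorem \cite{J}, for $\beta\ge1/(n-1)$ the directions with $\dist(m,\R\nu)<|m|^{-\beta}$ for infinitely many $m$ have Hausdorff dimension $n/(\beta+1)$. Hence $\dim\cR=1$ and $\dim\cE=1/2$.

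\begin{thm}\label{planes}
Let $n\ge3$. A hyper-plane that meets $\Omega$ homogenizes if and only if its normal does not belong to $\cR$.
\end{thm}

A \emph{piece} of $\Gamma$ is a nonempty, connected, relatively open subset of $\Gamma\cap\Omega$. It is a \emph{cylinder with axis} $e$ if $\nu\cdot e=0$ on it.

\begin{thm}\label{analytic}
Let $\Gamma$ be real analytic outside a closed set of capacity zero. If $n=3$, assume that no non-planar piece of $\Gamma$ is a cylinder with axis in $\cE$. Then $\Gamma$ homogenizes if and only if no piece of $\Gamma$ lies in a hyper-plane with normal in $\cR$.
\end{thm}

The positive part needs little smoothness. Let $\II$ be the second fundamental form. Call $x\in\Gamma\cap\Omega$ \emph{regular} in each of the following cases.
\begin{itemize}
\item[(a)] Near $x$, $\Gamma$ is a hyper-plane with normal not in $\cR$.
\item[(b)] $\Gamma$ is $C^2$ near $x$, and either $n\ge4$ and $\II(x)\ne0$, or $n=3$ and $\det\II(x)\ne0$.
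\item[(c)] $n=3$, $\Gamma$ is $C^3$ near $x$, $\II(x)\neq0$, and $\nu$ and its first and second derivatives at $x$ span $\R^3$.
\item[(d)] $n=3$, near $x$ the surface is a $C^2$ cylinder with axis not in $\cE$, and $\II(x)\ne0$.
\end{itemize}

\begin{thm}\label{smooth}
If the points of $\Gamma\cap\Omega$ that are not regular form a set of capacity zero, then $\Gamma$ homogenizes.
\end{thm}

\begin{remark}
Theorem \ref{analytic} covers spheres and circular cones for all $n\ge3$. Examples \ref{ex-flat}--\ref{ex-five} show that zero capacity cannot be relaxed to zero area in Theorem \ref{smooth}, that the proviso for $n=3$ cannot be dropped from Theorem \ref{analytic}, and that the exponent $5$ is optimal in (d). We do not classify the individual cylinders in $\R^3$ with axis in $\cE$. Remark \ref{squares} explains the difficulty.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec-cor} reduces homogenization to either of two local statements about lattice points, called (A) and (B). Section \ref{sec-plane} treats hyper-planes. Section \ref{sec-surf} treats general surfaces and contains the examples. The distribution results are proved in the Appendix.

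\subsection{List of Notations}
\[
\begin{array}{ll}
x=(x',x_n)&\text{a point of }\R^{n-1}\times\R.\\
Q_k&=\e k+(-\e/2,\e/2)^n.\\
\mu_Z&=a^{-1}\sum_{k\in Z}\chi_{Q_k}\,dx\text{ for }Z\subset\Z^n;\text{ each cube has mass }a^{n-2}.\\
z^r&\text{the mollification of }z\text{ at scale }r.\\
\Lambda^*,\ \det\Lambda&\text{the dual and the covolume of a lattice }\Lambda.
\end{array}
\]
Limits are taken along an arbitrary sequence $\e\to0$, unless a sequence is specified. Replacing $\psi$ by $\psi^+$ changes neither $u_\e$ nor $u$, so we assume $0\le\psi\in H^1_0(\Omega)$.

\section{Correctors}\label{sec-cor}

Let $w_k$ minimize the Dirichlet integral among the functions in $H_0^1(B_{\e/2}(\e k))$ that are at least $1$ on $\gamma_k$. Then $0\le w_k\le1$, and in the ball $w_k$ is superharmonic, and harmonic off $\gamma_k$. Put
\[
w_\e=\sum_kw_k,\qquad c_k=a^{2-n}\int|\nabla w_k|^2dx\le C,\qquad
\mu_\e=a^{-1}\sum_kc_k\chi_{Q_k}\,dx .
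\]

\begin{lemma}\label{flux}
If $z\in H^1(Q_k)$ vanishes on $\gamma_k$, then
\[
\Big|\int\nabla w_k\cdot\nabla z\,dx+\int_{Q_k}z\,d\mu_\e\Big|\le Cc_ka^{n-2}\e^{1-n/2}\|\nabla z\|_{L^2(Q_k)}.
\]
In particular, if $c_k\ge c_0>0$, then
\begin{equation}\label{poinc}
\Big|\int_{Q_k}z\,dx\Big|\le C(c_0)\,a^{n/2}\|\nabla z\|_{L^2(Q_k)}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\theta$ be the inward normal derivative of $w_k$ on $S=\partial B_{\e/2}(\e k)$. Since $w_k$ is the Green potential of a positive measure in $\overline B_a(\e k)$, the Poisson kernel gives $0\le\theta\le C\e^{1-n}\int_S\theta$. Split $z$ into a part supported in the ball, which is an admissible variation of $w_k$, and a part vanishing near $\gamma_k$. Green's formula gives $\int\nabla w_k\cdot\nabla z=-\int_S\theta z$. The choice $z=1-w_k$ shows that $\int_S\theta=c_ka^{n-2}=\mu_\e(Q_k)$. Finally, if $\bar z$ is the mean of $z$ on $Q_k$, the trace and Poincar\'e inequalities give $\e^{1-n}\int_S|z-\bar z|\le C\e^{1-n/2}\|\nabla z\|_{L^2(Q_k)}$.
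\end{proof}

Let $c\ge0$ be a bounded measurable function on $\Gamma$. We say that (P) holds in an open set $U\subset\Omega$ if
\begin{equation}\tag{P}
\int z_\e\,d\mu_\e\to\int_\Gamma cz\,d\sigma
\end{equation}
whenever $z_\e\weak z$ in $H^1$ and the $z_\e$ are uniformly bounded and supported in a fixed compact subset of $U$. By a partition of unity this is a local property.

\begin{lemma}\label{energy}
Suppose (P) holds in $U$ and $\cpt(\Omega\setminus U)=0$. Then $u_\e$ converges weakly to the minimizer of $J_c$, and $J(u_\e)\to\min J_c$.
\end{lemma}
\begin{proof}
We follow \cite{CM}. By (P), the measures $\mu_\e$ are locally bounded in $U$. Hence $w_\e$ is bounded in $H^1_{\rm loc}(U)$, and it tends to zero off $\Gamma$. Put $B(z,\varphi)=\int\nabla z\cdot\nabla\varphi+\int_\Gamma cz\varphi\,d\sigma$. Let $\varphi\in C_c^\infty(U)$, and let $z_\e\weak z$ in $H_0^1(\Omega)$ be uniformly bounded and vanish on $\Gamma_\e$. Apply Lemma \ref{flux} to $\varphi z_\e$ and sum over $k$. By Cauchy--Schwarz the errors add up to $O(\delta^{(n-2)/2})$, so $\int\nabla w_\e\cdot\nabla(\varphi z_\e)\to-\int_\Gamma c\varphi z\,d\sigma$. The product rule then gives
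\[
\int\nabla z_\e\cdot\nabla((1-w_\e)\varphi)\to B(z,\varphi).
\]
Taking $z_\e=(1-w_\e)\varphi$, we find $\int|\nabla((1-w_\e)\varphi)|^2\to B(\varphi,\varphi)$, and therefore $\int|\nabla(w_\e\varphi)|^2\to\int_\Gamma c\varphi^2d\sigma$. Expanding $\int|\nabla(z_\e-(1-w_\e)\varphi)|^2\ge0$ yields $\liminf\int|\nabla z_\e|^2\ge2B(z,\varphi)-B(\varphi,\varphi)$. Since $C_c^\infty(U)$ is dense in $H^1_0(\Omega)$, this lower limit is at least $B(z,z)$.

The $u_\e$ are bounded in $H^1_0(\Omega)$, because $\psi$ is admissible. Suppose $u_\e\weak u_0$. Apply the last inequality to $(\psi-u_\e)^+$ and weak lower semicontinuity to $(\psi-u_\e)^-$. This gives $\liminf J(u_\e)\ge J_c(u_0)$.

Conversely, let $0\le v\in H_0^1(\Omega)$, $z=(\psi-v)^+$ and $0\le\varphi\in C_c^\infty(U)$. The function $v+(z-\varphi)^++w_\e\varphi$ is admissible, so
\[
\limsup J(u_\e)\le J(v+(z-\varphi)^+)+\tfrac12\int_\Gamma c\varphi^2d\sigma .
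\]
As $\varphi\to z$ the right side tends to $J_c(v)$. Both claims follow.
\end{proof}

Vague convergence of $\mu_\e$ does not exclude clustering of the holes. To control this we use the condition
\begin{equation}\label{growth}
\mu(B_r(x))\le Ar^{n-2+\kappa}\quad\text{for all }x\text{ and }0<r\le1,
\end{equation}
where $0<\kappa\le1$. For $r\le\e$, every $\mu_Z$ satisfies it with $\kappa=1/2$, since $r^n/a\le r^{n-3/2}$.

\begin{lemma}\label{trace}
(i) Under \eqref{growth}, $\int|z-z^r|^2d\mu\le C_\kappa Ar^\kappa\int|\nabla z|^2dx$ for $0<r\le1$.

(ii) Suppose that absolutely continuous measures satisfy \eqref{growth} with fixed $A,\kappa$ and converge vaguely in $U$ to $c\sigma$. Then (P) holds for these measures.
\end{lemma}
\begin{proof}
For smooth $z$ we have $|z-z^r|(x)\le C\int_{B_r(x)}|\nabla z(y)||x-y|^{1-n}dy$. Hence
\[
|z-z^r|^2(x)\le Cr^{\kappa/2}\int_{B_r(x)}|\nabla z(y)|^2|x-y|^{2-n-\kappa/2}dy .
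\]
By \eqref{growth}, $\int_{B_r(y)}|x-y|^{2-n-\kappa/2}d\mu(x)\le CAr^{\kappa/2}$. This gives (i) by density. For (ii), note that $z_\e^r\to z^r$ uniformly for fixed $r$. Apply (i) to the given measures and to $\sigma$, and let $r\to0$.
\end{proof}

Put $F(\nu,s)=\cpt(T\cap\Pi(\nu,s))$ and $F^\circ(\nu,s)=\cpt(T^\circ\cap\Pi(\nu,s))$. These functions may jump, for instance when $T$ is a cube.

\begin{lemma}\label{slices}
Fix $\nu$.

(i) $F(\nu,s)=F^\circ(\nu,s)$ for all but countably many $s$.

(ii) As $s\to0$ from one side, either $F\to0$ or $\liminf F^\circ>0$.

(iii) If $a^{-1}(\Gamma-\e k)$ converges to $\Pi(\nu,s)$ locally in $C^1$ along a sequence of pairs $(\e,k)$, then all limit points of $c_k$ lie in $[F^\circ(\nu,s),F(\nu,s)]$. If it equals $\Pi(\nu,s)$ in $B_2$, then $F^\circ\le c_k\le CF$.
\end{lemma}
\begin{proof}
Near each point of $T$ there is an open cone of directions in which translation moves $T$ into $T^\circ$, and one of them is transversal to $\nu^\perp$. So $T$ is covered by finitely many sets $\{y+se_i:y\in D_i,\ s\in I_i\}$, where $D_i\subset\nu^\perp$ is a closed ball, $I_i$ is an interval and $e_i\cdot\nu=1$, with the following property. The sets
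\[
A_i(s)=\{y\in D_i:y+se_i\in T\},\qquad A_i^\circ(s)=\{y\in D_i:y+se_i\in T^\circ\}
\]
satisfy $A_i(s)\subset A_i^\circ(s')$ either for all $s<s'$ in $I_i$ or for all $s>s'$ in $I_i$. Let $\phi_i,\phi_i^\circ$ be their capacities, extended by zero outside $I_i$. By monotonicity these two functions have the same one-sided limits and agree off a countable set. Strong subadditivity of capacity gives $F-F^\circ\le\sum(\phi_i-\phi^\circ_i)$, which proves (i). Part (ii) follows from $\max\phi_i^\circ\le F^\circ$ and $F\le\sum\phi_i$.

For (iii), a function in $C_c^\infty$ that exceeds $1$ on $T\cap\Pi$ is eventually admissible for the rescaled problem. This gives the upper bound. Any weak limit of $w_k(\e k+a\,\cdot)$ has trace $1$ on the relatively open set $T^\circ\cap\Pi$, hence equals $1$ quasi-everywhere there, and so has energy at least $F^\circ$. In the flat case the same lower bound applies to $w_k$ itself, and cutting off the capacitary potential gives $c_k\le CF$.
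\end{proof}

Now let $U=V\times I$ be a neighbourhood in which $\Gamma$ is the graph $x_n=h(x')$ of some $h\in C^1(\overline V)$. Near a $C^1$ point this is achieved by permuting the coordinates. Define
\[
t_k=\frac{\e k_n-h(\e k')}{a},\qquad Z_\e=\{k:\e k'\in V,\ |t_k|\le R_0\},\qquad R_0=1+\sup|\nabla h|.
\]
Every hole contained in $U$ that meets $\Gamma$ has its index in $Z_\e$. Let $\lambda_\e$ be the measure on $V\times\R$ with mass $a^{n-2}$ at each point $p_k=(\e k',t_k)$. Consider two conditions.
\begin{itemize}
\item[(A)] Let $g\in C_c^\infty(\R)$, and let $\zeta_\e$ be uniformly bounded $C^1$ functions, supported in a fixed compact subset of $V$, with $\sqrt a\,\|\nabla\zeta_\e\|_\infty\to0$. Then always
\[
a^{n-2}\sum_k\zeta_\e(\e k')g(t_k)-\int\zeta_\e\int g\to0 .
\]
\item[(B)] $\lambda_\e\to dx'dt$ vaguely, and after $o(a^{2-n})$ indices are removed from $Z_\e$, the measures $\mu_{Z_\e}$ satisfy \eqref{growth} with fixed $A,\kappa$.
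\end{itemize}

\begin{lemma}\label{key}
Each of (A) and (B) implies (P) in $U$ with $c=\cpt_\nu(T)$.
\end{lemma}
\begin{proof}
We may set $c_k=0$ for $k\notin Z_\e$. In both cases $\lambda_\e\to dx'dt$. Choose $\nu_n>0$ and put $\Phi(x',t)=F(\nu,-t\nu_n)$, where $\nu=\nu(x',h(x'))$. Then $(\int\Phi\,dt)\,dx'=c\,d\sigma$. By Lemma \ref{slices}, for a.e.\ $p$ we have $c_k\to\Phi(p)$ whenever $\e\to0$ and $p_k\to p$.

Given $\eta>0$, choose a finite sum $\Phi_\eta=\sum\chi_i(x')g_i(t)$ of products of test functions with $\|\Phi-\Phi_\eta\|_{L^1}\le\eta$. For compact $K\subset V$ we claim that
\begin{equation}\label{approx}
\limsup\,a^{n-2}\sum_{\e k'\in K}|c_k-\Phi_\eta(p_k)|\le\eta .
\end{equation}
Indeed, let $D_s(p)=\sup\{|c_k-\Phi_\eta(p_k)|:\e<s,\ |p_k-p|<s\}$. Mollifying $D_{2s}$ gives a continuous function between $D_s$ and $D_{3s}$. So the left side of \eqref{approx} is at most the integral of $D_{3s}$ over $K'\times\R$, for a compact neighbourhood $K'\subset V$ of $K$. Let $s\to0$ and use dominated convergence.

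It follows that $\mu_\e\to c\sigma$ vaguely. Under (B), Lemma \ref{trace}(ii) finishes the proof; the removed indices are negligible because $z_\e$ is bounded.

Under (A), take $r=\delta^{5/4}$. The measure $\mu_\e$ has density at most $C/a$ and is supported within $C\e$ of $\Gamma$, so it satisfies \eqref{growth} with $\kappa=1$ and $A=C/\delta$. By Lemma \ref{trace}(i), $\int|z_\e-z^r_\e|\,d\mu_\e\le C(r/\delta)^{1/2}\to0$. Moreover $|\nabla z_\e^r|\le C/r$ and $\e\le\sqrt a=o(r)$. Hence $\zeta_\e(x')=z^r_\e(x',h(x'))$ is allowed in (A), and
\[
\int z_\e\,d\mu_\e=a^{n-2}\sum_kc_k\zeta_\e(\e k')+o(1).
\]
By \eqref{approx}, and by (A) applied to $\chi_i\zeta_\e$ and $g_i$, this equals $\int_\Gamma cz^r_\e\,d\sigma+O(\eta)+o(1)$. The last integral tends to $\int_\Gamma cz\,d\sigma$, since $z_\e^r\weak z$ in $H^1$.
\end{proof}

\section{Proof of Theorem \ref{planes}}\label{sec-plane}

We argue locally, so that the proof applies to a flat piece of any $\Gamma$. Let $h(x')=\alpha\cdot x'+b$. For $m=(-p,q)\in\Z^{n-1}\times\Z$ we have $\dist(m,\R\nu)\asymp|q\alpha-p|$. Thus $\nu\notin\cR$ if and only if
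\begin{equation}\label{dioph}
q^{n-1}\dist(q\alpha,\Z^{n-1})\to\infty\quad\text{as }q\to\infty .
\end{equation}

\begin{lemma}\label{suff}
If $\nu\notin\cR$, then (B) holds.
\end{lemma}
\begin{proof}
The points $p_k$ belong to a translate of a lattice of covolume $a^{n-2}$, whose dual consists of the vectors $(\xi,\tau)=((q\alpha-p)/\e,\,q\delta)$. For these,
\[
|\xi||\tau|^{n-1}=|q|^{n-1}|q\alpha-p|.
\]
By \eqref{dioph} there is $M\ge1$ such that this is at least $1/M$ whenever $q\ne0$. Suppose some nonzero dual vectors stayed bounded as $\e\to0$. Then $q$ would be bounded by \eqref{dioph}, and $|q\alpha-p|\le C\e$ would force $q=0$ and $p=0$. So the shortest dual vector tends to infinity, and $\lambda_\e\to dx'dt$ by Lemma \ref{lattice}(ii).

For $\e\le r\le1$, apply the map $(x',t)\mapsto(x'/(Mr),\,r^{1/(n-1)}t)$. A vector of the new dual lattice in the open unit ball has $|\xi|<1/(Mr)$ and $|\tau|^{n-1}<r$. This forces $q=0$, and then $p=0$. Lemma \ref{lattice}(i) gives $\mu_{Z_\e}(B_r(x))\le Cr^{n-1-1/(n-1)}\le Cr^{n-3/2}$.
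\end{proof}

\begin{remark}\label{test}
To disprove homogenization we take a ball $B\Subset\Omega$ centred on $\Gamma$, $f=0$, and $0\le\psi\in C_c^\infty(B)$ not identically zero on $\Gamma$. Since $c>0$, differentiating $J_c(s\psi)$ at $s=0$ shows that $u\ne0$. Differentiating $J_c(su)$ at $s=1$ then shows that $u\ge\psi$ fails on $\Gamma$. If $\mu_\e(B)\to0$ along a sequence, then $J(u_\e)\le J(w_\e\psi)\to0$. In that case $u_\e\to0$, and $\Gamma$ does not homogenize.
\end{remark}

\begin{lemma}\label{nec}
If a piece of $\Gamma$ lies in a hyper-plane with normal in $\cR$, then $\Gamma$ does not homogenize.
\end{lemma}
\begin{proof}
Work in a small ball $B$ centred on the piece. Since \eqref{dioph} fails, there are primitive vectors $(p,q)=(p_j,q_j)$, $q\ge1$, such that $\theta_j=q^{n-1}(q\alpha-p)$ converges to some $\theta$. If $\alpha$ is rational we take a constant sequence with $\theta_j=0$. Otherwise $\theta_j\ne0$ and $q\to\infty$. For $\tau=\tau_j>4R_0$ to be chosen, put $\e=(q\tau)^{1-n}$. Then $q\delta=1/\tau$ and
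\begin{equation}\label{res}
t_k/\tau=(qk_n-p\cdot k')-\tau^{n-1}\theta_j\cdot\e k'-q^n\tau^{n-1}b .
\end{equation}

\emph{Case 1: $\theta\ne0$.} Fix $\tau$ so large that $\tau^{n-1}\theta\cdot x'$ takes all values modulo $1$ on $\Gamma\cap B$. Pass to a subsequence along which $q^n\tau^{n-1}b$ converges modulo $1$. On a suitable smaller ball centred on $\Gamma$, \eqref{res} gives $|t_k|\ge\tau/4>R_0$. No hole there meets $\Gamma$, and Remark \ref{test} applies.

\emph{Case 2: $\theta=0$, $b\ne0$.} Choose $\tau\to\infty$ with $\tau^n\theta_j\to0$. Changing $\tau$ by a factor between $1$ and $2$, we can arrange $q^n\tau^{n-1}b\in\frac12+\Z$. Again no hole in $B$ meets $\Gamma$.

\emph{Case 3: $\theta=0$, $b=0$.} Suppose $\tau^n\theta_j\to0$ and $q\tau\to\infty$. By \eqref{res}, $Z_\e$ is given by $qk_n=p\cdot k'$, and on it $t_k=-\tau^n\theta_j\cdot\e k'\to0$. The corresponding $k'$ range over a lattice of index $q$ that contains $q\Z^{n-1}$. Since $q\e\le\e^{1/2}$ and $a^{n-2}/\tau=q\e^{n-1}$, we get $\tau^{-1}\mu_{Z_\e}\to\nu_n\sigma$ vaguely. For $\e\le r\le1$, Lemma \ref{lattice}(iii) gives
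\[
\tau^{-1}\mu_{Z_\e}(B_r(x))\le C(r^{n-1}+q\e r^{n-2})\le Cr^{n-3/2}.
\]

If $\alpha$ is rational, all $t_k$ with $k\in Z_\e$ vanish. Then either $c_k=0$ or $c_k\ge c_0>0$, according to whether $T\cap\nu^\perp$ has zero area. If $\alpha$ is irrational, pass to a subsequence on which $\theta_j/|\theta_j|$ converges, and replace $B$ by a smaller ball in which these $t_k$ have a fixed sign. By Lemma \ref{slices}, either $\max c_k\to0$ or $c_k\ge c_0$ there, and the alternative does not depend on $\tau$. If $c_k=0$, or if $\max c_k\to0$ and we keep $\tau$ fixed, then $\mu_\e(B)\to0$ and we are done.

If $c_k\ge c_0$, let $\tau\to\infty$ and put $z_\e=(\psi-u_\e)^+$, with $\psi$ as in Remark \ref{test}. By \eqref{poinc},
\[
\tau^{-1}\int z_\e\,d\mu_{Z_\e}\le C\tau^{-1}(a^{n-2}\#Z_\e)^{1/2}\le C\tau^{-1/2}\to0 .
\]
By Lemma \ref{trace}(ii), every weak limit of $u_\e$ is at least $\psi$ on $\Gamma$. It therefore differs from $u$.
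\end{proof}

\begin{proof}[Proof of Theorem \ref{planes}]
Sufficiency follows from Lemmas \ref{suff}, \ref{key} and \ref{energy}. Necessity is Lemma \ref{nec}.
\end{proof}

\section{The Case of General Hyper-Surfaces}\label{sec-surf}

\subsection{Effective equations}
\begin{proof}[Proof of Theorem \ref{smooth}]
The set $\Sigma$ of non-regular points is closed in $\Omega$. Near a point of type (a), (b), (c) or (d), one of (A) and (B) holds, by Lemma \ref{suff}, \ref{typeb}, \ref{typec} or \ref{typed} respectively. By Lemma \ref{key}, (P) holds in $\Omega\setminus\Sigma$. Now apply Lemma \ref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Necessity is Lemma \ref{nec}. For sufficiency, let $G$ be one of the countably many components of the analytic part of $\Gamma\cap\Omega$. A proper analytic subset of $G$ has $\sigma$-finite $(n-2)$-dimensional measure, hence capacity zero \cite[\S4.7]{EG}. By Theorem \ref{smooth} it is enough to show that the points of $G$ are regular outside such a subset.

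If $\II\equiv0$ on $G$, all points are of type (a). Otherwise $\{\II=0\}$ is a proper analytic subset, which settles $n\ge4$. For $n=3$, the spanning condition in (c) fails on an analytic subset. Suppose it fails on all of $G$. Near a point where $\II\ne0$, the vector $\nu$ and its first derivatives span a plane that contains the second derivatives. This plane is therefore constant. By analyticity $G$ is a cylinder. Its axis is not in $\cE$, so its points with $\II\ne0$ are of type (d).
\end{proof}

\subsection{Sharpness of the hypotheses}
\begin{example}\label{ex-flat}
Let $0\in T^\circ$, and let $E\subset\Omega\cap\{x_n=0\}$ be any compact set of positive capacity. By Whitney's approximation theorem there is $h\in C^\infty(\R^{n-1})$ that vanishes to infinite order on $E$ and is positive and analytic elsewhere. The flat set of its graph is $E$, up to capacity zero. \emph{This graph does not homogenize.}

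To see this, take a small $\rho$ and a ball $B_\rho$ centred on $E$ such that $E\cap B_\rho$ carries a probability measure $\omega$ with bounded potential. Then $\omega\in H^{-1}$ and $\omega(B_r(x))\le Cr^{n-2}$. Let $f=0$, and let $0\le\psi\le1$ equal $1$ on $B_{2\rho}$ and vanish off $B_{3\rho}$. Since $-\Delta u=c(\psi-u)^+\sigma$, we have $u\le C\rho\le1/2$.

Put $r=\sqrt\delta$ and $z_\e=(\psi-u_\e)^+$. The holes with $k_n=0$ within distance $2r$ of $E$ have $c_k\ge c_0$, by Lemma \ref{slices}(iii). For $x\in E$ let $M_\e(x)$ be the mean of $z_\e$ over $\{|y'-x'|<r,\ |y_n|<\e/2\}$. By \eqref{poinc},
\[
M_\e(x)^2\le C\delta r^{1-n}\int_{B_{2r}(x)}|\nabla z_\e|^2,\qquad\text{so}\qquad\int M_\e^2\,d\omega\le C\delta/r\to0 .
\]
The corresponding averages of $\omega$ converge to $\omega$ in $H^{-1}$. Thus $u_\e\weak u$ would give $\int(\psi-u)^+d\omega=0$, which is false.
\end{example}

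\begin{example}\label{ex-par}
Let $n=3$, $\Omega=B_{1/2}$ and $T=\overline B_{1/4}$. \emph{The analytic surface $x_3=x_1^2$, which has no flat point, does not homogenize.}

For $\e=j^{-2}$, the holes with $k=(ij,l,i^2)$, $i,l\in\Z$, have their centres on $\Gamma$. For these holes $c_k$ tends to the capacity $c_*$ of a disc of radius $1/4$. Their index set $Z$ satisfies $\mu_Z\to\nu_3\sigma$ and $\mu_Z(B_r(x))\le C(r^2+r/j)\le Cr^{3/2}$ for $\e\le r\le1$. Lemmas \ref{energy} and \ref{trace} apply unchanged to the problem with only these holes. Also $c\le c_*/2<c_*\nu_3$ in $\Omega$. With the data of Remark \ref{test} we obtain
\[
\liminf J(u_\e)\ge\min J_{c_*\nu_3}>J_c(u).
\]
Since $f=0$, the constraint $v\ge0$ may be dropped. Varying each minimizer $v$ along $\psi+s(v-\psi)$ gives $2J(u_\e)=\int\nabla u_\e\cdot\nabla\psi$ and $2J_c(u)=\int\nabla u\cdot\nabla\psi$. Hence $u_\e$ does not converge weakly to $u$.
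\end{example}

\begin{example}\label{ex-five}
Let $n=3$, $\Omega=B_1$, and $\liminf_{|m|\to\infty}|m|^5\dist(m,\R e)=0$. \emph{Some $C^2$ cylinder with axis $e$ and no flat point does not homogenize.}

Let $(y_1,y_2)$ be orthonormal coordinates on $e^\perp$. Consider the cylinders $y_2=H(y_1)$, with $H$ in the open subset of $C^2[-2,2]$ where $|H(0)|,|H'(0)|<1/2$ and $1<H''<2$. Let $N_\e(H)$ count the points of $\e\Z^3\cap B_{3/2}$ with $|y_2-H(y_1)|\le6a$. The sets $\{H:aN_\e(H)<1/j\text{ for some }\e<1/j\}$ are open. By Baire's theorem and Remark \ref{test}, it suffices to show that they are dense.

Fix a polynomial $H$. Choose a sequence of primitive $m$ and of numbers $\theta\downarrow0$ with $\theta^6\ge|m|^5\dist(m,\R e)$, and put $\delta=(\theta/|m|)^2$. The angle between $\R m$ and $\R e$ is then $O(a)$. Project $\e\Z^3$ along $m$ onto $e^\perp$. The image is a lattice $\Lambda$ of covolume $D\asymp\e^2/|m|=a^{3/2}/\theta$, whose nonzero vectors have length at least $\e/|m|\gg a$. Each of its points has at most $C/(\e|m|)$ preimages in $B_{3/2}$. Hence $aN_\e(H)$ is at most $CD/a$ times the number of points of $\Lambda$ within vertical distance $C_1a$ of the graph.

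Put $R=\theta^{-1/2}$. Among the points within vertical distance $5C_1a$, call one \emph{crowded} if another has abscissa within $R\sqrt a$ of its own. For $0\ne v\in\Lambda$, the set of $y$ such that $y$ and $y+v$ both lie in this band has area at most $Ca^2/|v|$, because $H''>1$. Average over the translates of the graph by a fundamental domain of $\Lambda$ of diameter $O(\e)$. By Lemma \ref{lattice}(iii), for some translate,
\[
\frac Da\,\#\{\text{crowded points}\}\le Ca\sum_{0<|v|\le CR\sqrt a}\frac1{|v|}\le C\Big(R\theta+\delta|m|\log\frac1\e\Big)\to0 .
\]
At each uncrowded point within distance $C_1a$, add to this translate a bump of height $3C_1a$ and width $R\sqrt a$. The bumps have disjoint supports and $C^2$ norms tending to zero. Only crowded points lie within $C_1a$ of the new graph. This proves density.
\end{example}

\begin{remark}\label{squares}
Suppose the cylinder $x_1^2+x_2^2=1$ in $\R^3$ homogenizes for $\Omega=B_2$ and every ball $T=\overline B_\rho$. Then $\Gamma_\e\ne\emptyset$ for all small $\e$, so every large $X=\e^{-2}$ lies within $3\rho X^{1/4}$ of a sum of two squares. The gaps between such sums would be $o(X^{1/4})$. To our knowledge, this improvement of the bound of Bambah and Chowla \cite{BC} is open.
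\end{remark}

\section{Appendix: Uniform distribution near a surface}

\subsection{Known results}
For a lattice $\Lambda\subset\R^N$, a translate $Y$ of it and a Schwartz function $G$, Poisson summation gives
\begin{equation}\label{poisson}
\Big|\det\Lambda\sum_YG-\int G\Big|\le\sum_{\Lambda^*\setminus\{0\}}|\widehat G| .
\end{equation}

\begin{lemma}\label{lattice}
(i) A ball of radius $R$ contains at most $C_R\,\#(\Lambda^*\cap B_1)/\det\Lambda$ points of $Y$.

(ii) If the shortest nonzero vector of $\Lambda^*$ tends to infinity, then $\det\Lambda$ times the counting measure of $Y$ tends vaguely to Lebesgue measure.

(iii) If all nonzero vectors of $\Lambda$ have length at least $s$, a ball of radius $r\ge s$ contains at most $C(r^N/\det\Lambda+(r/s)^{N-1})$ points of $\Lambda$.

(iv) If the lattice points of a symmetric convex body $K$ span $\R^N$, their number is at most $C|K|/\det\Lambda$.
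\end{lemma}
\begin{proof}
For (i), use in \eqref{poisson} a function $G\ge0$ with $G\ge1$ on the ball and $\widehat G$ supported in $B_1$. Part (ii) is immediate from \eqref{poisson}. The number of lattice points in $K$ is at most $C\prod(1+1/s_i)$, where $s_i$ are the successive minima. So (iii) and (iv) follow from Minkowski's second theorem.
\end{proof}

Let $\mathcal X$ and $\mathcal Y$ be the spaces of unimodular lattices in $\R^{d+1}$ and of their translates, with Haar probability measures $m_{\mathcal X}$ and $m_{\mathcal Y}$. For $\alpha\in\R^d$ put
\[
\Lambda_{\alpha,L}=\{(k'/L,\ L^d(k_{d+1}-\alpha\cdot k')):k\in\Z^{d+1}\}.
\]
We use the following theorems.
\begin{itemize}
\item[(K1)] If $\alpha$ is uniformly distributed in a fixed cube, the law of $\Lambda_{\alpha,L}$ converges weakly to $m_{\mathcal X}$ as $L\to\infty$ \cite{KM}.
\item[(K2)] For $G\in C_c(\R^{d+1})$, $\int\sum_\Lambda G\,dm_{\mathcal X}=G(0)+\int G$ \cite{Si}. Averaging over translations gives $\int\sum_YG\,dm_{\mathcal Y}=\int G$.
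\item[(K3)] A nontrivial unipotent one-parameter subgroup of $SL_{d+1}(\R)$ is ergodic for $m_{\mathcal X}$ \cite{Mo}. An ergodic invariant probability measure on $\mathcal Y$ for a unipotent one-parameter subgroup of $SL_{d+1}(\R)\ltimes\R^{d+1}$ is the invariant measure on a closed orbit of a closed subgroup containing it \cite{Ra}.
\item[(K4)] Let $\varphi\in C^2(I)$, where $I$ is a compact interval and $0<C_1\le|\varphi''|\le C_2$. The number of integer pairs $(l,q)$ with $1\le q\le P$, $l/q\in I$ and $\dist(q\varphi(l/q),\Z)<\Delta\le1/2$ is at most $C(\Delta P^2+P^{4/3})$. Here $C$ depends only on $I,C_1,C_2$. This is contained in \cite[Theorem 4]{H}.
\end{itemize}

\subsection{Application to curved surfaces}
Let $h$ be a $C^2$ function of $d$ variables. Define $\ell$ by $\ell^{d+2}=\e^{d+1}$, and put $L=\ell/\e$ and $s_k=(\e k_{d+1}-h(\e k'))/\ell^2$. For $n=3$ and $d=2$ we have $\ell^2=a$ and $s_k=t_k$. The points
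\[
(y,t)=\Big(\frac{\e k'-x}\ell,\ \frac{\e k_{d+1}-h(x)-\nabla h(x)\cdot(\e k'-x)}{\ell^2}\Big),\qquad k\in\Z^{d+1},
\]
form a translate $Y(x)$ of $\Lambda(x)=\Lambda_{\nabla h(x),L}$. We have $s_k=t-H_x(y)$, where
\[
H_x(y)=\ell^{-2}\big(h(x+\ell y)-h(x)-\ell\nabla h(x)\cdot y\big)\to\tfrac12D^2h(x)y\cdot y
\]
locally uniformly, together with the gradient in $y$. For $0\le\rho\in C_c^\infty(\R^d)$ of integral one, put $S_g(x)=\sum_{Y(x)}\rho(y)g(t-H_x(y))$. Integrating term by term, we find
\begin{equation}\label{local}
\Big|\ell^d\sum_k\zeta(\e k')g(s_k)-\int\zeta S_g\,dx\Big|\le C_\rho\,\ell\,\|\nabla\zeta\|_\infty\int_{K}S_{|g|}\,dx ,
\end{equation}
where $K$ contains the $C_\rho\ell$-neighbourhood of the support of $\zeta$.

\begin{lemma}\label{endpoint}
Let $V\subset\R^d$ be open, and let $h=h_\e\to h_0$ in $C^2_{\rm loc}(V)$, where $\det D^2h_0$ does not vanish. Let $\zeta_\e$ be uniformly bounded and supported in a fixed compact subset of $V$, with $\ell\|\nabla\zeta_\e\|_\infty\to0$. Then for $g\in C_c(\R)$,
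\[
\ell^d\sum_k\zeta_\e(\e k')g(s_k)-\int\zeta_\e\int g\to0 .
\]
\end{lemma}
\begin{proof}
By linearity we may assume that $\zeta_\e\ge0$ is supported well inside a small closed ball $K$ on which the maps $\nabla h_\e$ are uniformly bi-Lipschitz. We pass to subsequences freely.

\emph{Step 1: uniform integrability.} Let $N(\Lambda)=\sum_\Lambda G$, where $0\le G\in C_c$ equals $1$ on a large ball. For $k'\ne0$ and $\alpha$ uniform in $[0,1]^d$, the number $\alpha\cdot k'$ is uniform modulo $1$. So for large $L$,
\[
\int_{[0,1]^d}N(\Lambda_{\alpha,L})\,d\alpha=G(0)+L^{-d}\sum_{k'\ne0}\int G(k'/L,t)\,dt\to\int N\,dm_{\mathcal X}
\]
by (K2). By (K1) the same convergence holds for $\min(N,R)$, for each $R$. Hence the functions $N(\Lambda_{\alpha,L})$ are uniformly integrable. They are periodic in $\alpha$, so the functions $N(\Lambda(x))$ are uniformly integrable on $K$.

Differences of points of $Y(x)$ lie in $\Lambda(x)$, so $S_{|g|}\le CN(\Lambda(x))$. With $A_x=D^2h_0(x)$ and
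\[
\Psi(x,Y)=\sum_{(y,t)\in Y}\rho(y)g(t-\tfrac12A_xy\cdot y),
\]
we likewise have $|S_g(x)-\Psi(x,Y(x))|\le o(1)N(\Lambda(x))$. Let $m_\e$ be the image of $\zeta_\e\,dx$ under $x\mapsto(x,Y(x))$. These measures are tight by (K1), since $\mathcal Y\to\mathcal X$ is proper. Let $m$ be a weak limit. By \eqref{local} and uniform integrability, the sum in the lemma tends to $\int\Psi\,dm$, while $\int\zeta_\e$ tends to the mass of $m$. By (K2), it remains to show that almost all the conditional measures $m_x$ on $\mathcal Y$ equal $m_{\mathcal Y}$.

\emph{Step 2: properties of $m_x$.} For a cube $I$, the sets $\nabla h_\e(I\cap K)$ eventually lie in a fixed cube of volume $C|I|$. By (K1), the projection of $m$ to $K\times\mathcal X$ is therefore at most $C\,dx\otimes m_{\mathcal X}$. So the projection of almost every $m_x$ to $\mathcal X$ is absolutely continuous.

Directly from the definition, $Y(x+\ell v)$ is the image of $Y(x)$ under
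\[
(y,t)\mapsto\big(y-v,\ t-H_x(v)-\nabla H_x(v)\cdot(y-v)\big).
\]
Uniformly in $x$, this affine map tends to
\[
U_x(v):(y,t)\mapsto\big(y-v,\ t-A_xv\cdot y+\tfrac12A_xv\cdot v\big).
\]
Also $\zeta_\e(\cdot+\ell v)-\zeta_\e\to0$ uniformly. The substitution $x\mapsto x+\ell v$ thus shows that $m$ is invariant under $(x,Y)\mapsto(x,U_x(v)Y)$. Hence almost every $m_x$ is invariant under the unipotent group $\{U_x(se_1):s\in\R\}$. This group has a nontrivial linear part and fixes no point of $\R^{d+1}$.

\emph{Step 3: rigidity.} We argue as in \cite{EM}. By ergodicity of $m_{\mathcal X}$, the projection of $m_x$ is $m_{\mathcal X}$, and so is that of almost every ergodic component. By (K3), such a component is the invariant measure on an orbit of a subgroup, with Lie algebra $\mathfrak h$, say. The projection of the orbit has full measure, so $\mathfrak h$ projects onto $\mathfrak{sl}_{d+1}$. The translations in $\mathfrak h$ then form an invariant subspace, which is $0$ or $\R^{d+1}$. In the first case $\mathfrak h$ is semisimple, and by Whitehead's lemma its affine action has a fixed point. This contradicts Step 2. So $\mathfrak h$ is the whole algebra and the component is $m_{\mathcal Y}$.
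\end{proof}

\begin{lemma}\label{typeb}
Condition (A) holds near a point of type (b).
\end{lemma}
\begin{proof}
For $n=3$ this is Lemma \ref{endpoint} with $d=2$. Let $n\ge4$. At the given point, $D^2h\,v\cdot v\ne0$ for one of the vectors $v=e_i$ or $v=e_i+e_j$. Condition (A) is invariant under $GL_{n-1}(\Z)$, so we may assume $\partial_1^2h\ne0$ on a box $V$. Write $x'=(x_1,x'')$ and apply Lemma \ref{endpoint} with $d=1$ to the functions $h(\cdot,x'')+as$. Here $\ell^2=\e^{4/3}\le a$. Since that lemma allows convergent sequences of functions, its conclusion is uniform for $x''$ and $s$ in compact sets. Sum over $x''\in\e\Z^{n-2}$ with weight $\e^{n-2}$, and use $\e\|\nabla\zeta_\e\|_\infty\to0$. With $\theta=\ell^2/a$ and $g_\theta=\theta^{-1}g_0(\cdot/\theta)$, for any $g_0\in C_c(\R)$, we get
\[
a^{n-2}\sum_k\zeta_\e(\e k')g_\theta(t_k-s)-\int\zeta_\e\int g_0\to0,
\]
locally uniformly in $s$. If $n=4$, then $\theta=1$ and this is (A).

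If $n\ge5$, then $\theta\to0$. Take $g_0$ to be a mollifier and integrate against $g(s)\,ds$. This gives (A) with $g*g_\theta$ in place of $g$. Finally $|g-g*g_\theta|\le C\theta\,\tilde g*g_\theta$ for a cut-off function $\tilde g$ equal to $1$ near the support of $g$, so the difference is negligible.
\end{proof}

\begin{lemma}\label{typec}
Condition (A) holds near a point of type (c).
\end{lemma}
\begin{proof}
We may assume that $D^2h$ has rank one at the point, with kernel $\R v_0$. The spanning condition then says that $D^2(\partial_{v_0}h)\ne0$ there. Choose a unit vector $e$, not parallel to $v_0$, with $\partial_e^2\partial_{v_0}h\ne0$. On a small disc $V$ around the point, the curves $\mathcal C_x(s)=\nabla h(x+se)$ are uniformly bi-Lipschitz. They are graphs over one coordinate axis, with second derivatives bounded above and away from zero. Extending these graphs to a common interval, we obtain from (K4), for small $\Delta$,
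\begin{equation}\label{count}
\#\{(p,q):1\le q\le P,\ \dist(p,q\,\mathcal C_x)\le\Delta\}\le C(\Delta P^2+P^{4/3}).
\end{equation}

Let the compact set $K$ contain the supports of the $\zeta_\e$, and fix a large $M$. Cover $K_0=K\cap\{\det D^2h=0\}$ by finitely many discs $B_i$ centred on $K_0$, with $2B_i\Subset V$ and $|D^2h-A_i|\le M^{-3}$ on $2B_i$. Here $A_i$ is the Hessian at the centre. Choose $0\le\chi_i\in C_c^\infty(B_i)$ with $\sum\chi_i\le1$, and with equality near $K_0$. Lemma \ref{endpoint} applies to $(1-\sum\chi_i)\zeta_\e$.

On $B_i$, let $v$ be a unit vector in the kernel of $A_i$. Take $\rho(y)=M^{-1}\phi(y\cdot v^\perp)\phi(y\cdot v/M)$, where $\phi$ is a fixed mollifier. On the support of $\rho$ we have $|H_x(y)-\frac12A_iy\cdot y|\le C/M$. So replacing $H_x$ by this quadratic form changes $S_g$ by at most $C/M$ times the analogous sum for a fixed cut-off function $\tilde g$. The form does not depend on $y\cdot v$. Applying \eqref{poisson} to both sums, we get
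\begin{equation}\label{dual}
\Big|S_g(x)-\int g\Big|\le\frac CM+C\sum_{R=1,2,4,\dots}R^{-10}n_{i,R}(x),
\end{equation}
with $C$ independent of $M$. Here $n_{i,R}(x)$ counts the $(p,q)\ne0$ with
\[
|\xi|+M|\xi\cdot v|+|q|/L^2\le R,\qquad\xi=L(q\nabla h(x)-p).
\]
For $R\ge L^{1/2}$ we have trivially $n_{i,R}\le CR^7$, and these terms contribute $o(1)$.

Let $R<L^{1/2}$. Then $q\neq0$, and by symmetry we take $q\ge1$. In $2B_i$ we have $|\mathcal C_x'\cdot v|\le M^{-3}$, while $|\mathcal C_x'\cdot v^\perp|$ is bounded below. So there is $|s|\le CR/(qL)$ with $(q\,\mathcal C_x(s)-p)\cdot v^\perp=0$, and therefore
\[
\dist(p,q\,\mathcal C_x)\le\Delta:=CR/(ML).
\]
This condition does not involve $i$. On a line parallel to $e$, a given $(p,q)$ satisfies $|\xi|\le R$ only on a set of length $CR/(qL)$. By \eqref{count} and Fubini's theorem, summing over dyadic $P$,
\[
\sum_i\int\chi_in_{i,R}\,dx\le\frac{CR}L\sum_{P\le2RL^2}(\Delta P+P^{1/3})\le CR^3\big(M^{-1}+L^{-1/3}\big).
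\]
The same bound holds for each $\int_{B_i}n_{i,R}$, so $\int_{B_i}S_{|g|}$ stays bounded. Now \eqref{local}, applied to each $\chi_i\zeta_\e$, and \eqref{dual} show that the difference in (A) is $O(1/M)+o(1)$. Let $M\to\infty$.
\end{proof}

\begin{lemma}\label{typed}
Condition (B) holds near a point of type (d).
\end{lemma}
\begin{proof}
Let $e=(e',e_3)$ be the axis. Choose $2\le\beta<5$ and $c_0>0$ with $|m|^\beta\dist(m,\R e)\ge c_0$ for all $m\ne0$. Put $v=e'/|e'|$, $y_1=x'\cdot v^\perp$ and $y_2=x'\cdot v$, and let $V$ be a small square in these coordinates. Then $h$ is the sum of a linear function and a function of $y_1$ whose second derivative does not vanish.

Let $W=\delta^{-\eta}$, with $\eta>0$ small. Cut $V$ into strips $S$ parallel to $v$, of equal width $b\asymp\sqrt a/W$. On $S$, $h$ differs by $O(a/W^2)$ from a tangent affine function $h_S$, with gradient $\alpha_S$. The points $(y_1/b,\,y_2,\,(x_3-h_S(x'))/a)$, $x\in\e\Z^3$, form a translate of a lattice of covolume $a/b$. Its dual vectors are
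\[
\big(b\,(q\alpha_S-p)\cdot v^\perp/\e,\ (q\alpha_S-p)\cdot v/\e,\ q\delta\big).
\]
Let $n_S$ count the nonzero ones of length at most $W$. For these $q\ne0$, and $m=(-p,q)$ satisfies
\[
|m|\le CW/\delta,\qquad|q\alpha_S-p|\le CW^2\delta^{1/2},\qquad|m\cdot e|\le\Delta:=W\delta^2 .
\]
A given $m$ is counted by strips of total width at most $CW^2\delta^{1/2}/|m|$.

Let $N(P)$ count the $m$ with $|m|\le P$ and $|m\cdot e|\le\Delta$. If they lie on a line, then $N(P)\le CP$. If they span $\R^3$, then $N(P)\le C\Delta P^2$ by Lemma \ref{lattice}(iv). Otherwise they span a plane with a primitive integer normal $m_0$. The integer points of this plane have covolume $|m_0|$, and the functional $m\mapsto m\cdot e$ has norm $\dist(m_0,\R e)/|m_0|$ on it. Lemma \ref{lattice}(iv), applied in the plane, gives
\[
N(P)\le CP\min\big(P/|m_0|,\ \Delta|m_0|^\beta\big)\le CP(P^\beta\Delta)^{1/(\beta+1)} .
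\]
Summing over dyadic $P\le CW/\delta$, we obtain
\[
\sum_Sb\,n_S\le CW^3\delta^{\frac12-\frac{\beta-2}{\beta+1}}\log\frac1\delta .
\]
Since $\beta<5$, this tends to zero if $\eta$ is small.

By Lemma \ref{lattice}(i), $\lambda_\e(S\times[-R,R])\le C_Rb(1+n_S)$. So the strips with $n_S\ge1$ have total area and total mass tending to zero, and we remove their indices from $Z_\e$. Lemma \ref{lattice}(ii) applies uniformly to the other strips, and gives $\lambda_\e\to dx'dt$.

It remains to verify \eqref{growth}. Let $\sqrt a\le r\le1$ and $r'=\max(r,1/W)\le r^{2\eta/3}$. If $n_S=0$, the dual lattice still has no nonzero vector in $B_1$ after $y_2$ is divided by $r'$. By Lemma \ref{lattice}(i), a part of $S$ of length $r'$ has mass at most $Cbr'$. Hence $\mu_{Z_\e}(B_r(x))\le Crr'\le Cr^{1+2\eta/3}$. For $r\le\sqrt a$ the trivial bound $Cr^2/\delta\le Cr^{4/3}$ suffices.
\end{proof}

\end{document}
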